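\documentclass[12pt,a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{lmodern}
\usepackage{amssymb,amsmath,amsthm,mathtools,dsfont}
\usepackage{hyperref}

\counterwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\1}{\mathds{1}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\di}{\mathrm{d}}

\begin{document}

\title{An elementary proof of the criterion for quasi-infinite divisibility of distributions with discrete part}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Berger and Kutlu proved that a distribution on $\bR$ with an atom and without continuous singular part is quasi-infinitely divisible exactly when its characteristic function is bounded away from zero.
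We give a short proof of their underlying theorem on complex-valued functions, including its weighted version.
The proof uses no Wiener--L\'evy theorem, no Gelfand theory and no theory of almost periodic functions.
\end{abstract}

\section{Introduction}

By the L\'evy--Khintchine formula, the characteristic functions of the infinitely divisible distributions on $\bR$ are the functions $e^{\Psi}$ with
\begin{equation}\label{eq-LK}
\Psi(z)=\ii\gamma z-\frac{az^2}{2}+\int_\bR\bigl(e^{\ii zx}-1-\ii zx\1_{(-1,1)}(x)\bigr)\,\nu(\di x).
\end{equation}
Here $\gamma\in\bR$, $a\ge0$, and $\nu$ is a L\'evy measure, meaning a positive measure on $\bR\setminus\{0\}$ that integrates $1\wedge x^2$; see \cite{sato}.
A distribution is called \emph{quasi-infinitely divisible} when its characteristic function is a quotient of two such functions.
Equivalently, it is $e^\Psi$ with real $a,\gamma$ and with $\nu$ a difference of two L\'evy measures, called the \emph{quasi-L\'evy measure}.

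Lindner, Pan and Sato \cite{lps} showed that a distribution on $\bZ$ is quasi-infinitely divisible precisely when its characteristic function has no zeros.
Berger \cite{berger} added an absolutely continuous part.
For general discrete distributions the right condition is that the characteristic function be bounded away from zero.
Its sufficiency is due to Alexeev and Khartov \cite{ak} and its necessity to Khartov \cite{kh22}.
Berger and Kutlu \cite{bk} proved the same criterion for every distribution with an atom and no continuous singular part.
They derived it from a theorem on Fourier transforms of complex measures, stated below as Theorem~\ref{main}, which also controls weighted moments.

Later, Khartov allowed a suitably small singular part \cite{kh25a} and proved necessity for all distributions with an atom \cite{kh25b}.
Two older results are closely related as well.
Without weights, the invertibility assertion of Theorem~\ref{main} goes back to Wiener and Pitt \cite{wp}.
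Taylor \cite{taylor} factorized all invertible complex measures on $\bR$ by means of the cohomology of measure algebras; see Berger and Lindner \cite{bl} for an account and for the extension to $\bR^n$.

The sufficiency proof in \cite{bk} builds two logarithms separately.
One rests on a weighted Wiener--L\'evy theorem and a weighted form of a theorem of Krein.
The other rests on the weighted almost periodic Wiener lemma of \cite{balan} and on Bohr's theorems about the argument and the approximation of almost periodic functions.
The necessity proofs in \cite{kh22,bk,kh25b} argue by contradiction, using compactness of the translates of an almost periodic function.

In this paper we shorten both directions.
For sufficiency, we treat $2\arctan z$ as one more angle next to finitely many angles $\theta_jz$.
A single continuous logarithm of a periodic function then yields the drift and the index together.
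What remains is a function uniformly close to $1$, and its logarithmic series converges by a direct estimate that includes the weight.
For necessity, we show that $|F(z+t)|^2\le C\,|F(z)|$ for bounded $t$, where $F$ is the Fourier transform in question.
An atom forces $|F|$ to exceed a fixed level on every long interval, so this inequality bounds $|F|$ from below everywhere.

Several ingredients are borrowed.
Lemma~\ref{la-log} is a weighted form of Beurling's spectral radius formula \cite{beurling}, and its proof follows the classical pattern of splitting off a polynomial part; compare Newman \cite{newman}.
Passing to several periodic variables is Bohr's device, used for the present problem in \cite{ak}.
Dividing by $F_\di$, and removing an approximation of the logarithm before taking the principal branch, are steps of \cite{bk}.
The bound on second differences of $\Psi$ comes from \cite{kh22}, and uniform mean values appear in \cite{kh25b}.
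Our contribution is the joint treatment of the two factors and the direct necessity argument, which together make the proof self-contained.

Section~2 states the theorem and deduces the criterion for distributions. Section~3 contains the proof.

\section{Results}

Let $\cW$ be the set of functions
\begin{equation}\label{eq-F}
F(z)=\sum_{y\in A}a_ye^{\ii zy}+\int_\bR f(x)e^{\ii zx}\,\di x,\qquad z\in\bR,
\end{equation}
where $A\subset\bR$ is at most countable, $(a_y)$ is an absolutely summable family of complex numbers and $f\in L^1(\bR;\bC)$.
Put $a_y=0$ for $y\notin A$.
The function $F$ determines the measure $\sum_ya_y\delta_y+f(x)\,\di x$, which we call \emph{the measure of $F$}.
We write $F_\di$ for the sum in \eqref{eq-F} and $\widehat f$ for the integral.

As in \cite{bk}, a \emph{weight} is a measurable, locally bounded $\omega:\bR\to[1,\infty)$ with $\omega(x+y)\le\omega(x)\omega(y)$.
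It satisfies the \emph{GRS-condition} if $x^{-1}\log\omega(x)\to0$ as $|x|\to\infty$. In that case
\begin{equation}\label{eq-grs}
\sup_{x\in\bR}\omega(x)e^{-\varepsilon|x|}<\infty\qquad\text{for every }\varepsilon>0.
\end{equation}
For such a weight, let $\cW_\omega$ consist of all $F\in\cW$ with
\[
\|F\|_\omega\coloneqq\sum_{y\in A}\omega(y)|a_y|+\int_\bR\omega(x)|f(x)|\,\di x<\infty .
\]
The choice $\omega\equiv1$ gives $\cW$.
The space $\cW_\omega$ is complete, being a direct sum of a weighted $\ell^1$-space and a weighted $L^1$-space.
Products of functions correspond to convolutions of their measures, so
\[
\|FG\|_\omega\le\|F\|_\omega\|G\|_\omega,\qquad (FG)_\di=F_\di G_\di,\qquad \|F\|_\infty\le\|F\|_\omega .
\]
In particular, $H\in\cW_\omega$ implies $e^H\in\cW_\omega$, by the exponential series.
Besides the functions $e^{\ii zy}$, the algebra $\cW_\omega$ contains $\beta(z)\coloneqq e^{2\ii\arctan z}$ and $1/\beta$. This follows from \eqref{eq-grs} and
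\[
\beta(z)^{\pm1}=\frac{1\pm\ii z}{1\mp\ii z}=-1+2\int_0^\infty e^{-x}e^{\pm\ii zx}\,\di x .
\]
Differentiation in $z$ also shows that
\begin{equation}\label{eq-arctan}
\int_\bR\frac{e^{-|x|}}{x}(e^{\ii zx}-1)\,\di x=2\ii\int_0^\infty e^{-x}\,\frac{\sin zx}{x}\,\di x=2\ii\arctan z .
\end{equation}
Finally, a \emph{complex quasi-L\'evy type measure} is a combination $\nu=\nu_1-\nu_2+\ii(\nu_3-\nu_4)$ of four L\'evy measures.
Functions bounded by a multiple of $1\wedge x^2$ are integrated against it term by term.

\begin{theorem}[{Berger and Kutlu \cite[Thm.~2.1]{bk}}]\label{main}
Let $F$ be as in \eqref{eq-F}, with $a_y\neq0$ for some $y$. Then the following are equivalent.
\begin{enumerate}
\item[\textnormal{(i)}] $\inf_{z\in\bR}|F(z)|>0$.
\item[\textnormal{(ii)}] $F$ has no zeros and $\inf_{z\in\bR}|F_\di(z)|>0$.
\item[\textnormal{(iii)}] $FG=1$ for some $G\in\cW$.
\item[\textnormal{(iv)}] There are $\gamma\in\bC$, $m\in\bZ$ and $H\in\cW$ with
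\[
F(z)=\exp\left(\ii\gamma z+H(z)+m\int_\bR\frac{e^{-|x|}}{x}(e^{\ii zx}-1)\,\di x\right),\qquad z\in\bR.
\]
\item[\textnormal{(v)}] $F=e^{\kappa+\Psi}$, where $\kappa\in\bC$ and $\Psi$ is given by \eqref{eq-LK} with $a,\gamma\in\bC$ and a complex quasi-L\'evy type measure $\nu$.
\end{enumerate}
If they hold, then $\gamma$ in \textnormal{(iv)} is real.
If moreover $F\in\cW_\omega$ for a weight $\omega$ with the GRS-condition, then every $G$ as in \textnormal{(iii)} and every $H$ as in \textnormal{(iv)} belongs to $\cW_\omega$.
\end{theorem}

The arXiv version of \cite{bk} has no constant $\kappa$ in (v).
It is needed when $F(0)\ne1$, as $F\equiv2$ shows.
When $F(0)=1$ we have $e^\kappa=1$, and the two formulations agree.

By \eqref{eq-arctan}, the formula in (iv) can be written as
\begin{equation}\label{eq-fact}
F(z)=e^{\ii\gamma z}\beta(z)^me^{H(z)}.
\end{equation}
If $H$ has the measure $\sum_yc_y\delta_y+h(x)\,\di x$, it can also be written as
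\begin{equation}\label{eq-nu}
\begin{gathered}
F(z)=\exp\left(H(0)+\ii\gamma z+\int_\bR(e^{\ii zx}-1)\,\nu(\di x)\right),\\
\nu=\sum_{y\ne0}c_y\delta_y+\Bigl(h(x)+m\frac{e^{-|x|}}{x}\Bigr)\di x .
\end{gathered}
\end{equation}
The criterion for distributions now follows.

\begin{theorem}[{\cite[Thm.~2.2]{bk}}]\label{qid}
Let $\mu=p\mu_\di+(1-p)\mu_{\mathrm{ac}}$, where $0<p\le1$, the distribution $\mu_\di$ is discrete and the distribution $\mu_{\mathrm{ac}}$ is absolutely continuous. Then the following are equivalent.
\begin{enumerate}
\item[\textnormal{(i)}] $\mu$ is quasi-infinitely divisible.
\item[\textnormal{(ii)}] $\inf_{z\in\bR}|\widehat\mu(z)|>0$.
\item[\textnormal{(iii)}] $\widehat\mu$ has no zeros and $\inf_{z\in\bR}|\widehat\mu_\di(z)|>0$.
\end{enumerate}
In this case $\widehat\mu$ has the form \eqref{eq-nu} with $H(0)=0$ and real $\gamma$, $c_y$ and $h$.
Thus $\mu$ has Gaussian variance $0$, drift $\gamma$ and quasi-L\'evy measure $\nu$.
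\end{theorem}

\begin{proof}
Apply Theorem~\ref{main} to $F=\widehat\mu$. It gives (i)$\Rightarrow$(ii)$\Leftrightarrow$(iii).
Under (ii) it also gives \eqref{eq-fact} with $\gamma\in\bR$, and since $F(0)=1$ we may take $H(0)=0$.
Both $F$ and $e^{\ii\gamma z}\beta(z)^m$ turn into their conjugates when $z$ is replaced by $-z$.
Hence the continuous function $H(z)-\overline{H(-z)}$ takes values in $2\pi\ii\bZ$.
It vanishes at $0$, and therefore everywhere.
So the measure of $H$ is real, and \eqref{eq-nu} yields (i) and the last assertion.
\end{proof}

\section{Proof of Theorem \ref{main}}

We use the uniqueness theorem for Fourier transforms, the Riemann--Lebesgue lemma, Plancherel's theorem and the three textbook facts below.
A function on $\bR^n$ is called \emph{periodic} if it has period $2\pi$ in each variable.
\begin{itemize}
\item \emph{Kronecker's theorem} \cite[Thm.~444]{hw}. If $\theta_1,\dots,\theta_r\in\bR$ are linearly independent over $\bQ$, then the line $\{(\theta_1z,\dots,\theta_rz):z\in\bR\}$ is dense in $\bR^r$ modulo $2\pi\bZ^r$.
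\item \emph{Weierstrass' theorem.} A continuous periodic function on $\bR^n$ is a uniform limit of periodic trigonometric polynomials.
\item A continuous function $\bR^n\to\bC\setminus\{0\}$ has a continuous logarithm \cite[Lem.~7.6]{sato}.
\end{itemize}
In this section $\omega$ is a weight with the GRS-condition.
The first lemma records how the discrete part can be read off from $F$.

\begin{lemma}\label{la-disc}
Let $F$ be as in \eqref{eq-F}.
\begin{enumerate}
\item[\textnormal{(a)}] $\inf|F|\le|F_\di(z)|\le\sup|F|$ for all $z\in\bR$.
\item[\textnormal{(b)}] For each $y\in\bR$,
\[
\frac1{2T}\int_{z-T}^{z+T}F(u)e^{-\ii uy}\,\di u\longrightarrow a_y\qquad\text{as }T\to\infty,
\]
uniformly in $z\in\bR$. In particular $|a_y|\le\|F\|_\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) A diagonal argument gives integers $n_1<n_2<\cdots$ such that $e^{\ii n_ky}$ converges for every $y\in A$.
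Then $\tau_k\coloneqq n_{2k}-n_k\to\infty$ and $e^{\ii\tau_ky}\to1$ for $y\in A$.
By dominated convergence and the Riemann--Lebesgue lemma, $F(z+\tau_k)\to F_\di(z)$.

(b) Let $\sigma$ be the measure of $F$. By Fubini's theorem, the mean differs from $a_y$ by at most
\[
\int_{\bR\setminus\{y\}}\left|\frac{\sin T(x-y)}{T(x-y)}\right|\,|\sigma|(\di x).
\]
This bound does not depend on $z$ and tends to $0$ by dominated convergence.
\end{proof}

The second lemma provides logarithms of functions that are uniformly close to $1$.

\begin{lemma}\label{la-log}
If $U\in\cW_\omega$ and $\|U\|_\infty<1$, then $1-U=e^H$ for some $H\in\cW_\omega$.
\end{lemma}

\begin{proof}
Choose $\varepsilon>0$ so small that $s\coloneqq\|U\|_\infty+\varepsilon$ satisfies $s+2\varepsilon<1$.
By truncation, write $U=P+R$ with $\|R\|_\omega\le\varepsilon$, where the measure of $P$ lives on an interval $[-L,L]$ and consists of $N<\infty$ atoms and a bounded density $g$.
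Then $|P|\le s$, and so $|P_\di|\le s$ by Lemma~\ref{la-disc}(a).

For $n\ge1$, the measure of $P^n$ lives on $[-nL,nL]$.
It has at most $(n+1)^N$ atoms, each of modulus at most $s^n$ by Lemma~\ref{la-disc}(b).
Its density $g_n$ satisfies
\[
|\widehat g_n|=|P^n-P_\di^n|\le ns^{n-1}|P-P_\di|=ns^{n-1}|\widehat g| ,
\]
so $\|g_n\|_2\le ns^{n-1}\|g\|_2$ by Plancherel's theorem.
The Cauchy--Schwarz inequality now gives
\[
\|P^n\|_\omega\le\Bigl((n+1)^Ns^n+\sqrt{2nL}\;ns^{n-1}\|g\|_2\Bigr)\sup_{|x|\le nL}\omega(x).
\]
By \eqref{eq-grs}, there is therefore a constant $C$ with $\|P^n\|_\omega\le C(s+\varepsilon)^n$ for all $n\ge0$. Hence
\[
\|U^n\|_\omega\le\sum_{k=0}^n\binom nk\|P^k\|_\omega\,\varepsilon^{n-k}\le C(s+2\varepsilon)^n .
\]
Thus $H\coloneqq-\sum_{n\ge1}U^n/n$ converges in $\cW_\omega$, and $e^H=1-U$ holds pointwise.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Assume $F\in\cW_\omega$; the unweighted statement is the case $\omega\equiv1$.

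\medskip
\emph{(i)$\Rightarrow$(ii).} This follows from Lemma~\ref{la-disc}(a).

\medskip
\emph{(ii)$\Rightarrow$(iv) and (iii).}
Let $\eta\coloneqq\inf|F_\di|$, and take a finite partial sum $P$ of $F_\di$ with $|F_\di-P|\le\eta/4$. Then
\[
|P|\ge3\eta/4\qquad\text{and}\qquad|F_\di/P-1|\le1/3 .
\]
The frequencies of $P$ generate a free abelian subgroup of $\bR$.
Let $\theta_1,\dots,\theta_r$ be a basis of it, where $r=0$ is allowed.
Then $P(z)=\widetilde P(\theta_1z,\dots,\theta_rz)$ for a periodic trigonometric polynomial $\widetilde P$, and $|\widetilde P|\ge3\eta/4$ on all of $\bR^r$ by Kronecker's theorem.

The function $F/F_\di=1+\widehat f/F_\di$ is continuous, has no zeros and tends to $1$ at $\pm\infty$.
So it equals $\rho(2\arctan z)$ for a continuous periodic function $\rho$ without zeros. Put
\[
\Phi(t_0,\dots,t_r)\coloneqq\rho(t_0)\widetilde P(t_1,\dots,t_r),\qquad
\ell(z)\coloneqq(2\arctan z,\theta_1z,\dots,\theta_rz).
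\]
Then $\Phi$ is continuous, periodic and zero-free on $\bR^{r+1}$, and $F=(F_\di/P)\,(\Phi\circ\ell)$.

Take a continuous logarithm of $\Phi$.
When $t_j$ increases by $2\pi$, it changes by a continuous function with values in $2\pi\ii\bZ$, that is, by a constant $2\pi\ii k_j$. Hence
\[
\Phi(t)=e^{\ii(k_0t_0+\dots+k_rt_r)}e^{\varphi(t)}
\]
with $\varphi$ continuous and periodic.
By Weierstrass' theorem there is a periodic trigonometric polynomial $q$ with $|e^{\varphi-q}-1|\le1/3$.
The function $Q\coloneqq q\circ\ell$ is a finite linear combination of functions $\beta(z)^je^{\ii zy}$ with $j\in\bZ$ and $y\in\bR$, so $Q\in\cW_\omega$.
With $m\coloneqq k_0$ and $\gamma\coloneqq k_1\theta_1+\dots+k_r\theta_r\in\bR$ we obtain
\[
V(z)\coloneqq F(z)\,e^{-\ii\gamma z}\beta(z)^{-m}e^{-Q(z)}=\frac{F_\di(z)}{P(z)}\,e^{(\varphi-q)(\ell(z))}.
\]
The first expression shows that $V\in\cW_\omega$.
The second shows that $|V-1|\le(4/3)^2-1=7/9$.
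By Lemma~\ref{la-log}, $V=e^{H_0}$ with $H_0\in\cW_\omega$.
This proves \eqref{eq-fact}, and hence (iv), with $\gamma\in\bR$ and $H\coloneqq Q+H_0\in\cW_\omega$.
Consequently $1/F=e^{-\ii\gamma z}\beta^{-m}e^{-H}\in\cW_\omega$, which proves (iii) together with its weighted version.

\medskip
\emph{(iii)$\Rightarrow$(i).} We have $|F|\ge1/\|G\|_\infty$.

\medskip
\emph{(iv)$\Rightarrow$(v).} The function $1\wedge|x|$ is integrable with respect to the total variation of $\nu$ in \eqref{eq-nu}.
So (v) holds with $\kappa=H(0)$, $a=0$ and $\gamma+\int_{(-1,1)}x\,\nu(\di x)$ in place of $\gamma$.

\medskip
\emph{(v)$\Rightarrow$(i).}
Fix $y$ with $a_y\ne0$.
By Lemma~\ref{la-disc}(b) there is $T>0$ such that, for every $z\in\bR$, some $t\in[-T,T]$ satisfies $|F(z+t)|\ge|a_y|/2$.
From \eqref{eq-LK},
\[
2\Psi(z+t)-\Psi(z)-\Psi(z+2t)=at^2+2\int_\bR e^{\ii(z+t)x}(1-\cos tx)\,\nu(\di x).
\]
Since $2(1-\cos tx)\le(4+T^2)(1\wedge x^2)$ for $|t|\le T$, the right-hand side is bounded in modulus by a constant $K$ that depends on neither $z$ nor $t$.
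Taking exponentials gives
\[
\frac{|a_y|^2}{4}\le|F(z+t)|^2\le e^K|F(z)|\,|F(z+2t)|\le e^K\|F\|_\infty\,|F(z)|,
\]
and (i) follows.

\medskip
It remains to see that the properties $\gamma\in\bR$ and $H\in\cW_\omega$ pass from the representation we constructed to any other one, say with data $\gamma',m',H'$.
The continuous function
\[
\ii(\gamma-\gamma')z+2\ii(m-m')\arctan z+H(z)-H'(z)
\]
takes values in $2\pi\ii\bZ$, so it is a constant $c$.
All terms but the first are bounded, whence $\gamma'=\gamma$.
Then $H-H'$ tends to $c\mp\ii\pi(m-m')$ at $\pm\infty$.
By Lemma~\ref{la-disc}(b) with $y=0$, its means over $[0,2T]$ and over $[-2T,0]$ have the same limit, so $m'=m$.
Therefore $H'=H-c\in\cW_\omega$.
\end{proof}

Lemma~\ref{la-disc}(b) and the proof of (v)$\Rightarrow$(i) apply unchanged to the Fourier transform of any finite complex measure with an atom.
They therefore also give a short proof of Khartov's necessary condition \cite[Thm.~1]{kh25b}.

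\end{document}
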